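# An exact large-eddy closure for the two-point statistics of a passive scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large-eddy closures for the Kraichnan advection model in $d\ge2$ dimensions have been derived as expansions in the ratio of filter length to separation. We give a closed equation for the resolved Fourier modes whose stationary two-point correlation function equals that of the true filtered field. The equality holds at all separations and time lags, for every homogeneous forcing, isotropic or not. The equation is linear, memoryless and Galilean invariant, and its coefficients do not depend on the forcing. In the inertial range we find them in closed form for every velocity exponent $0<\xi<2$. In particular, the eddy diffusivity for a cut-off $K$ is proportional to $(K^2-k^2)^{-\xi/2}$. We also prove that exactness fixes the transfer of variance uniquely, and that no closure of this type can in addition be exact for transients, for inhomogeneous sources, or for the four-point function.

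## 1. Introduction

A scalar stirred by a turbulent flow fluctuates on many more scales than a computation can follow. Large-eddy simulation keeps the scales above a filter length $l$ and models the action of the others [1]. Since no gap separates the two groups, such models can rarely be derived from the equations of motion.

An ideal closure can always be defined as a conditional average [2], but it presupposes the statistics that one wants to compute and changes with the forcing. Explicit models come from approximate theories. These predict a spectral eddy coefficient with a plateau at small wavenumbers and a cusp at the cut-off, together with a backscatter from unresolved to resolved modes [3–6].

The Kraichnan model [7, 8] allows the question to be studied without uncontrolled approximations. Continuing [9], Celani, Martins Afonso and Mazzino [10] derived a closure that reproduces the stationary, isotropic two-point function at separation $r$ through order $(l/r)^2$, with an error ${\rm O}(l/r)^{2+\xi}$. Their closure breaks Galilean invariance, and its coefficients are fixed with the help of the known solution. They asked whether one can reach higher orders in $l/r$, anisotropic or inhomogeneous situations, and higher correlation functions. More recently, for a one-dimensional model, Bätge and Wilczek [11] constructed a filter that maps the true second-order statistics exactly onto those of an eddy-diffusivity equation.

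Here we prescribe a sharp spectral filter and determine which of these goals can be met with no error at all. The stationary two-point problem can be closed exactly, with arbitrary anisotropy, and the inertial-range coefficients can be computed explicitly. Within linear memoryless closures, the remaining goals cannot be met exactly.

We use the description of the scalar spectrum by a master equation, which goes back to [7] and underlies recent rigorous work [12, 13]. Eliminating states from a master equation is also classical, under the names of stochastic complement and trace process [14, 15]. What we add is a field equation that realizes the reduced master equation, the closed form of its coefficients, and the uniqueness and impossibility results.

In §2 and §3 we introduce the filter and the model. In §4 we eliminate the unresolved modes. The closure is presented in §5 and the limits to exactness in §6, followed by conclusions in §7. Appendix A derives the inertial-range expressions, and Appendix B contains checks and limit cases.

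## 2. Passive scalar turbulence and large-eddy simulation

The scalar obeys
$$\partial_t\theta+v\cdot\partial\theta=\kappa_0\partial^2\theta+f,\qquad \partial\cdot v=0, \tag{1}$$
in $\mathbb R^d$, with $d\ge2$ and $\kappa_0>0$. We write $\theta(x)=\int e^{ik\cdot x}\hat\theta(k)\,dk$.

The coarse-grained field $\tilde\theta$ retains the modes in the ball
$$B=\{|k|<K\},\qquad K=1/l.$$
Other filters are treated in §5.4. The subscripts $<$ and $>$ denote restriction to $B$ and to its complement $B^c$. Kernels are identified with integral operators, and $(u,w)=\int uw\,dk$.

A closure is an equation for a field $\Theta$, with modes in $B$ only, that is meant to stand for $\tilde\theta$.

## 3. The Kraichnan model

### 3.1 Velocity and forcing

Velocity and forcing are independent, Gaussian, zero-mean, homogeneous and white in time, and (1) is read in the Stratonovich sense. The velocity covariance is
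$$\langle v_\mu(x,t)v_\nu(0,0)\rangle=\delta(t)\int e^{ip\cdot x}q(p)\Pi_{\mu\nu}(p)\,dp,\qquad \Pi_{\mu\nu}=\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}. \tag{2}$$
Here $q$ is any strictly positive, even, continuous, bounded and integrable function. It need not be isotropic.

For the explicit formulas we take the usual spectrum
$$q(p)=\frac{\xi\,2^{\xi}\,\Gamma(1+\frac{d+\xi}2)}{\pi^{d/2}\,\Gamma(1-\frac\xi2)}\;\frac{D_0}{(p^2+L_v^{-2})^{(d+\xi)/2}},\qquad 0<\xi<2. \tag{3}$$
As $L_v\to\infty$, the matrix $D(r)=\int(1-\cos p\cdot r)\,q\,\Pi\,dp$ increases to the power law used in [10],
$$D^\infty_{\mu\nu}(r)=D_0|r|^\xi\left[(d+\xi-1)\delta_{\mu\nu}-\xi\frac{r_\mu r_\nu}{r^2}\right]. \tag{4}$$
We set $\gamma=2-\xi$ and $D_1=(d-1)D_0$.

The forcing has covariance $\delta(t)\int e^{ik\cdot r}F(k)\,dk$. Its spectrum $F\ge0$ is even, has finite total mass $F_0$, and may contain spectral lines at $k\neq0$.

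### 3.2 Spectrum of the fully-resolved scalar

In Itô form, (1) reads
$$\partial_t\hat\theta(k)=-\tfrac12\Lambda(k)\hat\theta(k)-i\int k\cdot\hat v(k-k')\,\hat\theta(k')\,dk'+\hat f(k), \tag{5}$$
where
$$W(k,k')=q(k-k')\frac{k^2k'^2-(k\cdot k')^2}{|k-k'|^2},\qquad \Lambda(k)=2\kappa_0k^2+\int W(k,k')\,dk'. \tag{6}$$
Since $W=q(p)\,k\cdot\Pi(p)k$ with $p=k-k'$, the rate $\Lambda$ is a positive-definite quadratic form in $k$. The kernel $W$ is symmetric, and
$$W\le q(k-k')\min(k^2,k'^2),\qquad \int W\,dk'\le\sigma\Lambda(k),\qquad \sigma=\frac{\int q}{2\kappa_0+\int q}<1. \tag{7}$$

Define the spectrum by $\langle\theta(x+r)\theta(x)\rangle=\int e^{ik\cdot r}E(k)\,dk$. Itô's formula gives
$$\partial_tE=-\mathcal ME+F,\qquad \mathcal M=\Lambda-W. \tag{8}$$
Starting from rest, $E$ increases to
$$E=\mathcal M^{-1}F=\sum_{n\ge0}\Lambda^{-1}(W\Lambda^{-1})^nF. \tag{9}$$
By (7), $W\Lambda^{-1}$ has norm at most $\sigma$ on finite measures. Hence (9) is the only stationary solution with $\int k^2|E|<\infty$. If the variance diverges at small $k$, as can happen for $d=2$, statements about correlation functions refer to increments.

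Because $\mathcal M1=2\kappa_0k^2$, induction on the partial sums of (9) shows that
$$0\le F\le ck^2\quad\Longrightarrow\quad 0\le E\le c/2\kappa_0. \tag{10}$$

In the inertial range, $E\propto|k|^{-d-\gamma}$ [7, 8]. In the main text this law serves only to translate exact bounds into powers of $l$.

### 3.3 Linear closures

By a *linear closure* we mean an Itô equation for a real field,
$$\partial_t\hat\Theta(k)=-a(k)\hat\Theta(k)+\int_BN(k,k',t)\,\hat\Theta(k')\,dk'+\hat f(k),\qquad k\in B. \tag{11}$$
The noise $N$ is zero-mean, white in time, independent of $f$, and homogeneous:
$$\langle N(k_1,k_1',t)\overline{N(k_2,k_2',t')}\rangle=\delta(t-t')\,\delta(k_1-k_1'-k_2+k_2')\,\Sigma(k_1,k_1';k_2,k_2').$$
The functions $a$ and $\Sigma$ are bounded, and neither $a$ nor the law of $N$ may depend on the forcing. The noise may be built from the velocity, from synthetic random fields, or from both. The closures of [9, 10], truncated to $B$, are of this form.

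With $W'(k,k')=\Sigma(k,k';k,k')$, the spectrum of $\Theta$ obeys (8) with $\mathcal M$ replaced by
$$\mathcal S'=2\,{\rm Re}\,a-W'.$$
We call the closure *exact* if its stationary spectrum equals $E_<$ for every $F$ supported in $B$.

## 4. Analysis of the filtered spectrum

The stationary equation (8) on $B^c$ gives
$$E_>=\mathcal M_{>>}^{-1}(W_{><}E_<+F_>),$$
where the inverse is the series (9) restricted to $B^c$. Substituting in the equation on $B$, we obtain
$$\mathcal SE_<=F_<+W_{<>}\mathcal M_{>>}^{-1}F_>,\qquad \mathcal S=\Lambda-W_{<<}-R. \tag{12}$$
The kernel $R=W_{<>}\mathcal M_{>>}^{-1}W_{><}$ is
$$R(k,k')=\sum_{n\ge1}\int_{(B^c)^n}\frac{W(k,p_1)W(p_1,p_2)\cdots W(p_n,k')}{\Lambda(p_1)\cdots\Lambda(p_n)}\,dp_1\cdots dp_n. \tag{13}$$
It is the rate at which variance leaves $B$ from one mode and re-enters at another, so we call it the backscatter kernel.

This kernel is symmetric, invariant under $(k,k')\to(-k,-k')$, and strictly positive for $k,k'\ne0$. It is also bounded. Indeed $W(p_n,k')/\Lambda(p_n)\le k'^2\sup q/(2\kappa_0K^2)$, and integrating successively over $p_n,\dots,p_1$ with (7) gives
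$$R\le{\rm const}\cdot k^2k'^2.$$

Let $h=\mathcal M_{>>}^{-1}W_{><}1$, the probability that variance at an unresolved mode returns to $B$. Its partial sums obey $h_{n+1}=\Lambda^{-1}(W_{><}1+W_{>>}h_n)$, so $0\le h\le\sigma$ by induction. The relation
$$2\kappa_1(k)k^2=\int_{B^c}W(k,p)\,dp-\int_BR(k,k')\,dk'=\int_{B^c}W(k,p)[1-h(p)]\,dp \tag{14}$$
therefore defines a positive eddy diffusivity $\kappa_1$. With $\kappa_{\rm eff}=\kappa_0+\kappa_1$, we have
$$\Lambda=2\kappa_{\rm eff}k^2+\int_B(W+R)\,dk',\qquad \mathcal Su=2\kappa_{\rm eff}k^2u+\int_B(W+R)\,[u(k)-u(k')]\,dk'. \tag{15}$$

We shall also need a variational form of the elimination. The quadratic form $\mathcal E(U)=(U,\mathcal MU)$ lies between $2\kappa_0\int k^2U^2$ and $2\int\Lambda U^2$. Completing the square in $U_>$ gives
$$(u,\mathcal Su)=\min\{\mathcal E(U):\ U_<=u\}. \tag{16}$$

## 5. The exact closure

### 5.1 Coarse-grained dynamics

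Equation (15) has the structure of an advection–diffusion problem with transfer rates $W+R$. We realize it by the Stratonovich equation
$$\boxed{\ \partial_t\hat\Theta(k)+i\int_BZ(k,k')\,k\cdot\hat v(k-k')\,\hat\Theta(k')\,dk'=-\kappa_{\rm eff}(k)\,k^2\,\hat\Theta(k)+\hat f(k),\qquad Z=\sqrt{1+\frac RW}\ } \tag{17}$$
We set $Z=1$ on the null set where $k$ and $k'$ are collinear. Only velocity modes with $|p|<2K$ appear, namely those that couple two resolved scalar modes.

If $F_>\neq0$, we add to $\hat f$ an independent Gaussian forcing with the non-negative spectrum $W_{<>}\mathcal M_{>>}^{-1}F_>$. Otherwise no additional randomness is involved.

*For every $\kappa_0>0$, every cut-off $K$, and all $q$ and $F$ as in §3.1, the stationary solutions of (1) and (17) satisfy*
$$\langle\Theta(x,t)\Theta(x',t')\rangle=\langle\tilde\theta(x,t)\tilde\theta(x',t')\rangle\qquad\text{for all }x,x',t,t'. \tag{18}$$

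To prove this, put $N=-iZ\,k\cdot\hat v(k-k')$. The symmetries of $Z$ and incompressibility give
$$N(-k,-k')=\overline{N(k,k')},\qquad \overline{N(k',k)}=-N(k,k').$$
Thus $\Theta$ is real and the advection term conserves variance.

The variance density of $N$ is $W'=Z^2W=W+R$, which is bounded. The conversion to Itô form adds the damping $\frac12\int_B(W+R)\,dk'$. By (15), equation (17) is then of the form (11), with
$$a=\Lambda/2,\qquad \mathcal S'=\mathcal S.$$
As these coefficients are bounded, Picard iteration in mean square gives a unique solution.

By (14) and (7), $\int_B(W+R)\,dk'\le\sigma\Lambda$. The argument used for (9) shows that the spectrum of $\Theta$ tends to the unique solution of (12), which is $E_<$.

Finally, (5) and (17) have the same Itô damping. Both two-time spectra therefore equal $e^{-\Lambda(k)|t-t'|/2}E(k)$ on $B$, which proves (18). For the same reason, the mean field evolves exactly from any initial condition.

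The closure is Galilean invariant. A uniform velocity $V$ couples only $k'=k$, where $Z=1$. It is removed by multiplying every Fourier mode of every field by the usual phase $e^{ik\cdot Vt}$.

From now on $F$ is supported in $B$.

### 5.2 Uniqueness

*Every exact linear closure has $\mathcal S'=\mathcal S$ on even spectra.*

Let $u\ge0$ be a bounded even function on $B$, or a pair of lines $\delta_{k_1}+\delta_{-k_1}$. Then $F_+=\Lambda u$ and $F_-=(W_{<<}+R)u$ are admissible forcing spectra. Their resolved stationary spectra $E_\pm=\mathcal S^{-1}F_\pm$ have finite mass by (10). For the lines, one first writes $\mathcal M^{-1}\Lambda u=u+\mathcal M^{-1}Wu$.

Since $F_+-F_-=\mathcal Su$, we have $E_+-E_-=u$. Exactness gives $\mathcal S'E_\pm=F_\pm$, and subtraction gives $\mathcal S'u=\mathcal Su$.

In particular, $2\,{\rm Re}\,a=\Lambda$, and $W'$ agrees with $W+R$ after symmetrization in $k'\to-k'$. As $R>0$, an eddy diffusivity added to the truncated advection term is never exact, whatever its dependence on $k$.

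### 5.3 Inertial-range coefficients

Take the spectrum (3), and let $\kappa_0\to0$ and $L_v\to\infty$ in any manner at fixed $K$. The series (13) is then no longer controlled by a small parameter, but its limit can be computed.

*For all $d\ge2$ and $0<\xi<2$, the coefficients converge to*
$$\boxed{\ \kappa_1(k)=\frac{2^{\xi-1}\,\Gamma(1+\frac d2)}{\Gamma(1-\frac\xi2)\,\Gamma(1+\frac{d-\xi}2)}\;\frac{D_1}{(K^2-k^2)^{\xi/2}}\ } \tag{19}$$
*and*
$$R(k,k')=\frac{2^\xi D_1}{\Gamma(1-\frac\xi2)^2}\sum_{j,m}Y_{jm}(n)Y_{jm}(n')\int_K^\infty g_j\!\left(\frac{|k|}s\right)g_j\!\left(\frac{|k'|}s\right)s^{1-d-\xi}\,ds. \tag{20}$$
*With these coefficients, (15) closes exactly the stationary spectral equation of the power-law model (4) with $\kappa_0=0$, for every bounded $F$.*

Here $n=k/|k|$, the $Y_{jm}$ are real orthonormal spherical harmonics of degree $j$, and
$$g_j(\rho)=\frac{\rho^j}{(1-\rho^2)^{\xi/2}}\left[\zeta_j-j-\frac{\xi\rho^2}{1-\rho^2}\right]. \tag{21}$$
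The numbers $\zeta_j$ are the known scaling exponents of the anisotropic sectors [16], that is, the non-negative roots of
$$\zeta_j(\zeta_j+d-2+\xi)=\frac{d-1+\xi}{d-1}\,j(j+d-2). \tag{22}$$
The convergence of $k^2\kappa_1$ and $R$ is meant after integration against continuous functions, with compact support in $B\times B$ in the case of $R$. The proof is in Appendix A.

Formula (19) gives the plateau and the cusp exactly. The plateau lies below the value $\kappa_T=\frac{d-1}{2d}\int_{B^c}q\,dp$ that Taylor's formula assigns to the unresolved velocity:
$$\frac{\kappa_1(0)}{\kappa_T}=\frac{\Gamma(1+\frac d2)^2}{\Gamma(1+\frac{d+\xi}2)\,\Gamma(1+\frac{d-\xi}2)}. \tag{23}$$
For $d=3$ and the Kolmogorov value $\xi=4/3$, this ratio is about $0.80$. By (14), one fifth of the variance sent directly from the largest scales to unresolved modes comes back.

### 5.4 Other filters

Any filter whose transfer function vanishes outside $B$ can be applied to both fields in (18), and the equality persists.

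The top-hat and Gaussian filters of [10] have transfer functions $\hat P(lk)$ with bounded derivatives but unbounded support. In that case we apply $\hat P\chi$ to $\Theta$, where $\chi(lk)$ is smooth, supported in $B$, and equal to 1 for $|k|\le K/2$. By (18), the error in the filtered correlation function is exactly
$$\int e^{ik\cdot r}\,|\hat P|^2(1-\chi^2)\,E\,dk.$$
For an inertial-range tail, with $|\partial^\beta E|\le C_\beta|k|^{-d-\gamma-|\beta|}$ when $|k|\ge K/2$, repeated integration by parts bounds this by $C_n\,l^\gamma(l/|r|)^n$ for every $n$. The expansion matched to second order in [10] is thus matched to all orders.

### 5.5 Single realizations

When (1) and (17) are driven by the same $v$ and $f$, their solutions are also close realization by realization.

The stationary cross-spectrum $X$ of $\Theta$ and $\tilde\theta$ solves
$$\Lambda X-\int_BZW\,X(k')\,dk'=F.$$
Since $W\le ZW\le W+R$, its series converges and $X\ge X_0\equiv\mathcal M_{<<}^{-1}F$. Moreover $E_<-X_0=\mathcal M_{<<}^{-1}W_{<>}E_>$, which is at most $\sup E_>$ by the induction used for $h$. The spectrum of $\Theta-\tilde\theta$ therefore obeys
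$$2(E-X)\le2\sup_{|p|\ge K}E(p). \tag{24}$$
In the inertial range, the relative mean-square error of mode $k$ is ${\rm O}(l|k|)^{d+2-\xi}$.

## 6. Limits to exactness

By §5.2, any further requirement on an exact closure can be tested against the single operator $\mathcal S$. The three statements below hold for every $\kappa_0>0$, every $K$ and every $q$ as in (2).

### 6.1 Transients

*No linear closure reproduces, for every forcing, the resolved spectrum at all times after the forcing is switched on.*

Such a closure would be exact, so its response at Laplace variable $\lambda>0$ would be $(\lambda+\mathcal S)^{-1}F$. Repeating §4 with $\Lambda+\lambda$ in place of $\Lambda$ gives the true response,
$$[(\lambda+\mathcal M)^{-1}F]_<=(\lambda+\Lambda-W_{<<}-R_\lambda)^{-1}F.$$
Here $R_\lambda$ is (13) with each denominator increased by $\lambda$, so $R_\lambda<R$ for $k,k'\neq0$. Comparing the two positive series term by term, we find
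$$(\lambda+\mathcal S)^{-1}F-[(\lambda+\mathcal M)^{-1}F]_<>0\qquad\text{for }k\ne0,\ F\not\equiv0. \tag{25}$$
This proves the statement.

The discrepancy is nevertheless small. By the resolvent identity, the left side of (25) equals
$$\lambda\,(\lambda+\mathcal S)^{-1}W_{<>}\mathcal M_{>>}^{-1}(\lambda+\mathcal M_{>>})^{-1}W_{><}[(\lambda+\mathcal M)^{-1}F]_<.$$
Each resolvent has a positive kernel that decreases with $\lambda$. The integral of (25) against $F$ is therefore at most $\lambda\int_{B^c}E^2\,dk$, which is ${\rm O}(\lambda\,l^{\,d+4-2\xi})$ for an inertial-range tail.

### 6.2 The four-point function

It was suggested in [10] that a refined closure derived from the two-point function would not carry over to higher ones. For exact closures this can be proved.

*No linear closure reproduces both the two-point and the four-point stationary equal-time correlation functions of $\tilde\theta$ for every homogeneous forcing.*

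The reason is that the stationary four-point function contains the transient response (25). Fix $0\ne k_1\in B$ and take
$$f=b(t)e^{ik_1\cdot x}+{\rm c.c.},\qquad \langle b(t)\bar b(t')\rangle=\delta(t-t'),\qquad\langle b(t)b(t')\rangle=0.$$
Then $F=\delta_{k_1}+\delta_{-k_1}$. Suppose that the stationary solution $\Theta$ of an exact closure has the same finite four-point function as $\tilde\theta$.

Let $\alpha(t)$ be the volume average of $e^{-ik_1\cdot x}\Theta$. The multiplicative term of (11) has a spectral density without lines, so it does not contribute to this average. Hence
$$\dot\alpha=-a(k_1)\alpha+b,\qquad 2\,{\rm Re}\,a(k_1)=\Lambda(k_1)\equiv\lambda,$$
where the second relation comes from §5.2. The variable $w=|\alpha|^2-1/\lambda$ has zero mean and obeys the Itô equation
$$\dot w=-\lambda w+\bar\alpha b+\alpha\bar b.$$

Consider
$$H(r)=\langle w\,\Theta(x+r)\Theta(x)\rangle.$$
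In Itô's formula for $H$, the drift of $w$ gives $-\lambda\hat H$ and the dynamics of $\Theta$ gives $-\mathcal S\hat H+\langle w\rangle F=-\mathcal S\hat H$.

The covariation of $w$ with $\Theta(x)$ is $\alpha e^{ik_1\cdot x}+{\rm c.c.}$ per unit time. This is the line component of $\Theta$, whose cross-spectrum with $\Theta$ is $F/\lambda$. It occurs once for each factor $\Theta$, so stationarity gives
$$\hat H=\frac2\lambda(\lambda+\mathcal S)^{-1}F.$$
The same computation for (5), followed by filtering, gives
$$\hat H=\frac2\lambda[(\lambda+\mathcal M)^{-1}F]_<$$
for $\tilde\theta$. These two expressions differ by (25).

On the other hand, the volume average defining $\alpha$ converges in fourth mean, by the mean ergodic theorem. Thus $\langle|\alpha|^2\Theta\Theta\rangle$ is a double volume average of the four-point function, and $H$ is determined by the two- and four-point functions. This is a contradiction. The argument does not require $N$ to be Gaussian.

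### 6.3 Inhomogeneous sources

Let $f=b(t)\phi(x)$, where $b$ is a real white noise and $\phi$ is real, with $\hat\phi$ bounded and supported in $B$. The quantity $\langle|\hat\theta(k)|^2\rangle$ still obeys (8), so (17) reproduces the volume-integrated stationary correlation exactly. Its dependence on position cannot be reproduced as well.

*No exact linear closure reproduces the stationary function $\langle\tilde\theta(x)\tilde\theta(x')\rangle$ for all such sources.*

For a wavevector $m\ne0$, equation (5) shows that $\langle\hat\theta(k+m/2)\overline{\hat\theta(k-m/2)}\rangle$ evolves with the operator
$$\mathcal M_m=\mathcal M+\tfrac14\left[\Lambda(m)-(q\;m\cdot\Pi m)\,*\right].$$
The added term lies between $\kappa_0m^2/2$ and $\Lambda(m)/2$ as an operator on $L^2$.

The resolved region is $B_m=\{k:\ k\pm m/2\in B\}$, and the source is $\hat\phi(m/2+k)\hat\phi(m/2-k)$. By polarization, these sources span the bounded even functions on $B_m$. For almost every $m$, the corresponding operator $\mathcal S_m'$ of the closure would therefore agree, on even functions, with the operator $\mathcal S_m$ obtained by eliminating the complement of $B_m$ from $\mathcal M_m$.

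We test both operators on a smooth, even, non-zero $u\ge0$ supported in $|k|<K/2$, for small $m$.

For the closure, the Cauchy–Schwarz inequality gives
$$|\Sigma(k_1,k_1';k_2,k_2')|\le\tfrac12[W'(k_1,k_1')+W'(k_2,k_2')].$$
With $u_\pm(k)=u(k\mp m/2)$, it follows that
$${\rm Re}\,(u,\mathcal S'_mu)\ge\tfrac12\sum_\pm(u_\pm,\mathcal S'u_\pm)=(u,\mathcal Su)+{\rm O}(m^2). \tag{26}$$
Here the terms linear in $m$ cancel, $\mathcal S'$ is bounded, and we have used §5.2.

For the true dynamics, $(u,\mathcal S_mu)$ is the minimum of $(U,\mathcal M_mU)$ over all $U$ equal to $u$ on $B_m$. The values on the layer $T=B\setminus B_m$ are now free, and $|T|\ge c_1|m|$. Take $U=U_0+\tau1_T$, where $U_0$ is the minimizer in (16). On $T$ we have
$$\mathcal MU_0=\mathcal Su=-(W+R)u\le-c_2<0,$$
because $q$ is continuous and positive. Hence
$$(u,\mathcal S_mu)\le(u,\mathcal Su)-\left(2c_2\tau-\tau^2\sup_B\Lambda\right)|T|+{\rm O}(m^2). \tag{27}$$
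For a fixed small $\tau>0$, this is a decrease of order $|m|$, which contradicts (26) as $m\to0$.

## 7. Conclusions

The stationary two-point closure problem of the Kraichnan model has an exact solution, equation (17). It replaces the second-order expansion of [10] by an identity that holds even at separations below the filter length. It also covers anisotropic forcing and velocity, and it preserves Galilean invariance. In the inertial range, the eddy diffusivity (19) and the backscatter kernel (20) are explicit, and the anisotropic scaling exponents enter the subgrid model directly.

Exactness cannot be extended to transients, to position-dependent correlations, or to the four-point function. These impossibility results concern linear, memoryless, forcing-independent closures that are required to be exact on the whole band they carry. They do not exclude accurate approximations, nonlinear models, or models with additional buffer modes.

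The construction relies on the white-in-time velocity, and we have not tested it numerically. The factor $Z$ also makes the advection term more expensive than a convolution. Finding economical approximations to it, and assessing (19) in flows with a finite correlation time, remain open problems.

## Appendix A. Derivation of the analytical expressions

Throughout this appendix, limits are taken as $\kappa_0\to0$ and $L_v\to\infty$.

A *test function* is a finite sum of real polynomials in $k$ multiplied by smooth, compactly supported functions of $k^2$. It contains finitely many spherical harmonics. Let $\zeta$ be the operator that multiplies the harmonics of degree $j$ by $\zeta_j$, and set
$$A=\zeta+d+k\cdot\partial_k,\qquad A^\dagger=\zeta-k\cdot\partial_k.$$
Note that $\zeta_0=0$, $\zeta_1=1$, and $\zeta_j>1$ for $j\ge2$.

### A.1 Facts about the fractional Laplacian

Let $\mathcal H$ be the homogeneous Sobolev space with norm $\|\psi\|^2=(\psi,(-\Delta_k)^{\gamma/2}\psi)$. Since $\gamma<d$, it embeds in $L^{2d/(d-\gamma)}$. Its dual has squared norm $(g,G_\infty g)$, where $G_\infty=(-\Delta_k)^{-\gamma/2}$.

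Let $G_s$ be the Green function of $(-\Delta_k)^{\gamma/2}$ in the ball of radius $s$, with zero exterior values. Dirichlet's principle gives
$$(g,G_Kg)=\sup\{2(g,\psi)-\|\psi\|^2:\ \psi\in\mathcal H,\ \psi_>=0\}. \tag{A1}$$
Test functions supported inside $B$ suffice in this supremum, by dilation, mollification and truncation of the harmonic expansion.

We use Riesz's formula [17, 18],
$$G_s(k,k')=\frac{\Gamma(\frac d2)\,|k-k'|^{\gamma-d}}{2^\gamma\pi^{d/2}\Gamma(\frac\gamma2)^2}\int_0^{t_s}\frac{t^{\gamma/2-1}\,dt}{(1+t)^{d/2}},\qquad t_s=\frac{(s^2-k^2)(s^2-k'^2)}{s^2|k-k'|^2}, \tag{A2}$$
which increases to $G_\infty$ as $s\to\infty$. We also use Getoor's formula [19],
$$G_K1=c_G\,(K^2-k^2)^{\gamma/2},\qquad c_G=\frac{\Gamma(\frac d2)}{2^\gamma\,\Gamma(1+\frac\gamma2)\,\Gamma(\frac{d+\gamma}2)}. \tag{A3}$$

### A.2 Factorization

With $C(r)=\int e^{ik\cdot r}U\,dk$, Parseval's identity gives
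$$\mathcal E(U)=(2\pi)^{-d}\int\overline{\partial C}\cdot(D+2\kappa_0)\,\partial C\,dr. \tag{A4}$$
For a test function, this tends to $\mathcal E_\infty(U)$, the same integral with the matrix $D^\infty$.

Write $\varrho=|r|$. By (4) and (22), a component $c(\varrho)Y_{jm}$ of $C$ contributes to the limiting integral
$$D_1\int_0^\infty\left[|\varrho c'|^2+\zeta_j(\zeta_j+d-2+\xi)|c|^2\right]\varrho^{d-3+\xi}\,d\varrho=D_1\int_0^\infty|\zeta_jc-\varrho c'|^2\varrho^{d-3+\xi}\,d\varrho. \tag{A5}$$
The equality is an integration by parts. There is no boundary term for bounded, rapidly decreasing $c$, because $d-2+\xi>0$.

In Fourier space, $\zeta-r\cdot\partial_r$ becomes $A$, and multiplication by $|r|^{-\gamma}$ becomes $G_\infty$. Therefore
$$\mathcal E_\infty(U)=D_1\,(AU,G_\infty AU). \tag{A6}$$

### A.3 Elimination of the unresolved modes

We show that eliminating the unresolved modes replaces $G_\infty$ by $G_K$. Precisely, if $u$ is the restriction to $B$ of a test function $U$, then
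$$\lim\,(u,\mathcal Su)=\inf_V\mathcal E_\infty(U+V)=D_1\,(Au,G_KAu), \tag{A7}$$
where $V$ runs over the test functions supported in $|k|>K$.

*Upper bound.* By (A6) and duality in Hilbert space, the infimum equals
$$D_1\sup\{2(AU,\psi)-\|\psi\|^2:\ \psi\in\mathcal H,\ (AV,\psi)=0\text{ for all }V\}.$$
The constraint says that each harmonic component of $\psi$ solves $A^\dagger\psi=0$ for $|k|>K$, so it is a multiple of $|k|^{\zeta_j}$ there. Since $\zeta_j\ge0$ and $\psi\in L^{2d/(d-\gamma)}$, every multiple is zero.

The constraint is thus $\psi_>=0$, and (A1) gives the second equality in (A7). By (16), $(u,\mathcal Su)\le\mathcal E(U+V)$ for every $V$, so the upper limit of $(u,\mathcal Su)$ is at most the infimum.

*Lower bound.* Let $\psi$ be a test function supported inside $B$, and put $\Psi(r)=\int e^{ik\cdot r}\psi\,dk$. Define $\Phi$ by its harmonic components,
$$\Phi_{jm}(\varrho)=\varrho^{\zeta_j}\int_\varrho^\infty s^{\gamma-\zeta_j-1}\Psi_{jm}(s)\,ds,\qquad\text{so that}\qquad(\zeta-r\cdot\partial_r)\Phi=|r|^\gamma\Psi.$$
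Since $\Psi_{jm}={\rm O}(\varrho^j)$, the function $\Phi$ is bounded and $\partial\Phi={\rm O}(1+|r|^{\gamma-1})$ near the origin. Hence $J=D^\infty\partial\Phi$ is bounded. Both $\Phi$ and $J$ decrease rapidly at infinity.

Identity (A5) and its polarized form give
$$(2\pi)^{-d}\int\bar J\cdot\partial C\,dr=D_1(A^\dagger\psi,U),\qquad (2\pi)^{-d}\int\bar J\cdot(D^\infty)^{-1}J\,dr=D_1\|\psi\|^2.$$
The first relation extends from test functions to all $U$ with $|k|U\in L^2$, because $J$ and $A^\dagger\psi/|k|$ are square integrable. For any extension $U$ of $u$, its right side equals $D_1(\psi,Au)$.

For a positive matrix $M$ and a vector $y$,
$$\bar y\cdot My\ge2\,{\rm Re}\,\bar J\cdot y-\bar J\cdot M^{-1}J.$$
Applying this in (A4) to the minimizer of (16), we obtain
$$(u,\mathcal Su)\ge2D_1(\psi,Au)-(2\pi)^{-d}\int\bar J\cdot(D+2\kappa_0)^{-1}J\,dr.$$
Since $D$ increases with $L_v$, we have $D(r)\ge c\min(|r|,1)^\xi$ uniformly for $L_v\ge1$. As $\xi<d$, dominated convergence applies, and the right side tends to $D_1[2(\psi,Au)-\|\psi\|^2]$. Taking the supremum in (A1) completes the proof of (A7).

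By polarization, (A7) also holds for pairs of test functions.

### A.4 Eddy diffusivity and backscatter

We have $\mathcal S1=2\kappa_{\rm eff}k^2$ and $A1=d$. Hence
$$\lim\int_B2\kappa_{\rm eff}k^2u\,dk=dD_1(Au,G_K1)=dD_1(u,A^\dagger G_K1).$$
No boundary term appears, because $G_K1$ vanishes at $|k|=K$. By (A3), the limit of $2\kappa_1k^2$ is
$$d\gamma c_GD_1\,k^2(K^2-k^2)^{-\xi/2},$$
which is (19).

Next, let $u$ be supported inside $B$. From (12), (A6) and (A7),
$$(u,Ru)=\mathcal E(u)-(u,\mathcal Su)\ \longrightarrow\ D_1\big(Au,(G_\infty-G_K)Au\big). \tag{A8}$$
We write $G_\infty-G_K=\int_K^\infty\partial_sG_s\,ds$. With $\rho=|k|/s$, $\rho'=|k'|/s$ and $z=\rho\rho'$,
$$\partial_st_s=\frac{2s(1-z^2)}{|k-k'|^2},\qquad 1+t_s=\frac{s^2(1-2z\,n\cdot n'+z^2)}{|k-k'|^2}.$$
All powers of $|k-k'|$ then cancel in the derivative of (A2):
$$\partial_sG_s=\frac{2^\xi\,s^{1-d-\xi}}{\Gamma(\frac\gamma2)^2\,[(1-\rho^2)(1-\rho'^2)]^{\xi/2}}\cdot\frac{1-z^2}{\Omega\,(1-2z\,n\cdot n'+z^2)^{d/2}},$$
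where $\Omega=2\pi^{d/2}/\Gamma(d/2)$. The last factor is the classical Poisson kernel, $\sum_{j,m}z^jY_{jm}(n)Y_{jm}(n')$.

This series and the integral over $s$ converge, with all derivatives, on compact subsets of $B\times B$. We may therefore move both operators $A$ in (A8) onto the kernel. Since
$$(\zeta_j-\rho\,\partial_\rho)\left[\rho^j(1-\rho^2)^{-\xi/2}\right]=g_j(\rho),$$
we obtain (20).

The approximating coefficients are positive. Their convergence thus extends from test functions to continuous functions, and the kernel (20) is non-negative.

### A.5 Exactness of the limit

It remains to exclude a contribution concentrated on the sphere $|k|=K$. For test functions $u$ and $\varphi$, equation (15) gives
$$2(u,\mathcal S(\varphi u))-(u^2,\mathcal S\varphi)=\iint_{B\times B}(W+R)\,\varphi(k)\,[u(k)-u(k')]^2+2\int_B\kappa_{\rm eff}k^2\varphi u^2.$$
On $B$, choose $\varphi$ radial and increasing, from 0 at $|k|=K-2\delta$ to 1 at $|k|=K-\delta$.

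Then $A\varphi$ and $A(\varphi u)$ are supported in a layer of width $2\delta$, and their $L^1(B)$ norms are bounded uniformly in $\delta$. On that layer, $G_KAu$ and $G_KA(u^2)$ are ${\rm O}(\delta^{\gamma/2})$ by (A3). By (A7), the limit of the left side is ${\rm O}(\delta^{\gamma/2})$.

Nothing therefore accumulates at the boundary, and with the limiting coefficients
$$D_1(Au,G_KAu)=\tfrac12\iint_{B\times B}(W+R)[u(k)-u(k')]^2+2\int_B\kappa_1k^2u^2. \tag{A9}$$

The stationary spectrum of the power-law model is the minimizer of $\mathcal E_\infty(U)-2(F,U)$ in the completion of the test functions. This problem is well posed for bounded $F$ supported in $B$. Indeed $D^\infty\ge D_1|r|^\xi$, so the fractional Hardy inequality, applied to each $k_\mu U$, gives
$$\mathcal E_\infty(U)\ge c\int|k|^\gamma U^2\,dk.$$

Now minimize first over the unresolved modes. By (A7), $E_<$ minimizes the form (A9) minus $2(F,u)$. It is therefore the finite-energy solution of $\mathcal Su=F$, with $\mathcal S$ given by (15), (19) and (20). This completes the proof of the statement in §5.3.

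## Appendix B. Checks and limit cases

### B.1 Variance balance

When the forcing acts at infinitely large scales, the structure function is $2F_0|r|^\gamma/(d\gamma D_1)$ [8, 10]. The corresponding spectrum is
$$E=\frac{2^{\gamma-1}\,\Gamma(\frac{d+\gamma}2)}{\pi^{d/2}\,\Gamma(\frac\xi2)}\,\frac{F_0}{dD_1}\,|k|^{-d-\gamma}.$$
Using (19) and $\int_0^1\rho^{\xi-1}(1-\rho^2)^{-\xi/2}d\rho=\frac12\Gamma(\frac\xi2)\Gamma(1-\frac\xi2)$, one finds
$$2\int_B\kappa_1k^2E\,dk=F_0$$
for every $K$. The eddy diffusivity removes exactly the injected variance, which checks the constant in (19) independently.

### B.2 The limit $\xi\to0$

Here $\zeta_j\to j$, so $g_j\to0$ and the backscatter vanishes. The eddy diffusivity tends to the constant $(d-1)D_0/2$. This recovers the exact closure found in [10] for the purely diffusive flow.

### B.3 The limit $\xi\to2$

The prefactors in (19) and (20) vanish, and both coefficients tend to zero inside $B$. The cusp survives as an absorbing layer at the cut-off. For a continuous isotropic spectrum,
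$$2\int_B\kappa_1k^2E\,dk\ \longrightarrow\ dD_1\Omega K^dE(K).$$
The right side equals $F_0$ for the Batchelor spectrum $E=F_0|k|^{-d}/(dD_1\Omega)$, as it should for a smooth flow.
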